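\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\ddb}{i\partial\bar\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Twisted scalar curvature and the Ricci form of a volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dervan, Murphy, Ross, Sektnan and Wang showed that the fibrewise scalar curvature of a holomorphic submersion and the twisted scalar curvature of its base together form a moment map. We give a short, self-contained proof. The gauge group preserves a natural volume form on the total space, and the coupled moment map comes from pairing the Ricci form of this volume form with an explicit form built from the Hamiltonians. The proof needs neither an adiabatic limit nor the Donaldson--Fujiki theorem, and it does not use integrability. It also applies to foliations.
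\end{abstract}

\maketitle

\section{Introduction}

By the work of Donaldson \cite{Don97} and Fujiki \cite{Fuj}, the scalar curvature of a K\"ahler metric is a moment map. Dervan, Murphy, Ross, Sektnan and Wang \cite{DMRSW} recently found the counterpart of this result for submersions. There the moment map couples the scalar curvature of the fibres to the scalar curvature of the base, twisted by the Weil--Petersson form. The purpose of this paper is to give a direct proof of their theorem.

Let $\pi:(M,\omega_M)\to(B,\omega_B)$ be a submersion of compact connected manifolds of dimensions $2(m+n)$ and $2n$. Here $\omega_B$ is symplectic, and $\omega_M$ is closed and nondegenerate on $V=\ker d\pi$. We omit $\pi^*$ when pulling back forms and functions. Let $\sJ^{\Int}_\pi$ be the space of compatible pairs $J=(J_M,J_B)$ of complex structures for which $\pi$ is holomorphic, and let $\cG$ be the group of pairs of Hamiltonian diffeomorphisms intertwined by $\pi$. The $L^2$-pairings along the fibres and on the base give two forms $\Omega_V$ and $\Omega_B$ on $\sJ^{\Int}_\pi$. Precise definitions are in Section \ref{sec:space}.

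\begin{theorem}\label{thm:main}
Let $c>0$. The form $\Omega=\Omega_V+c\,\Omega_B$ is a closed, semipositive, $\cG$-invariant $(1,1)$-form, and the $\cG$-action on $(\sJ^{\Int}_\pi,\Omega)$ has the moment map
\begin{equation}\label{eq:mu}
\begin{split}
\langle\mu,v\rangle(J)={}&\int_M h_M\big(S_V(\omega_M,J_M)-\hat S_V\big)\,\omega_M^m\wedge\omega_B^n\\
&+\int_B h_B\big(c\,S(\omega_B,J_B)-\Lambda_{\omega_B}\alpha_\pi-\hat S_\pi\big)\,\omega_B^n,
\end{split}
\end{equation}
where $h_M=\langle\mu_M,v\rangle$ and $h_B=\langle\mu_B,v\rangle$ are the Hamiltonians of $v\in\Lie\cG$ on $M$ and $B$.
\end{theorem}

In this formula $S_V$ is the fibrewise scalar curvature and $\alpha_\pi$ is the Weil--Petersson form. The constants $\hat S_V$ and $\hat S_\pi$ give the two brackets average zero. The parameter $c$ is there to cover both normalisations used in \cite{DMRSW}. For $c=1$, Equation \eqref{eq:mu} is the formula of \cite[Theorem 1.1]{DMRSW}. For $c$ equal to the fibre volume $\kappa=\int_{M/B}\omega_M^m$, we obtain the two-form and the moment map of \cite[Section 6]{DMRSW}. The two agree when the fibres have unit volume.

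The proof in \cite{DMRSW} starts from the Donaldson--Fujiki theorem for the symplectic forms $\omega_M+k\omega_B$, with $k\gg0$. It expands both the two-form and the moment map in $k$, using Fine's expansion of the scalar curvature \cite{Fine}. The leading term of the moment map is shown to vanish, and the next is rearranged into \eqref{eq:mu} by splitting forms into vertical, horizontal and mixed parts. A finite-dimensional analogue is proved there separately by the equivariant methods of Dervan--Hallam \cite{DH}. An earlier moment map for the twisted scalar curvature, with a fixed twist and no coupling, is due to Stoppa \cite{Sto}.

Our proof replaces all of these steps with one observation. The volume form $\nu=\omega_M^m\wedge\omega_B^n$ does not depend on $J$, and every $v=(v_M,v_B)\in\Lie\cG$ satisfies
\begin{equation}\label{eq:gamma}
\iota_{v_M}\nu=d\gamma,\qquad \gamma=m\,h_M\,\omega_M^{m-1}\wedge\omega_B^n+n\,h_B\,\omega_M^m\wedge\omega_B^{n-1}.
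\end{equation}
For any volume form and any vector field with $\iota_v\nu=d\gamma$, the function $J\mapsto\int\Ric(\nu,J)\wedge\gamma$ is a Hamiltonian on the space of almost complex structures. In our case the first summand of $\gamma$ gives the fibrewise scalar curvature. The second gives the scalar curvature of the base together with the Weil--Petersson twist.

The general fact just used is due to Garc\'ia-Prada--Salamon--Trautwein \cite[Theorem A]{GST}, following a remark of Donaldson and his framework in \cite{Don03}. It is known to imply the Donaldson--Fujiki theorem \cite{GS}, and Goto \cite{Goto26} has recently applied it to weighted volume forms. The first variation of this Ricci form was also computed by Pali \cite{Pali}. So that nothing is hidden in a citation, we prove the fact from scratch in Proposition \ref{prop:ricci}, using Cartan's formula in place of the auxiliary connection of \cite{GST}. The device of computing with frames of the canonical bundle and the wedge pairing of middle-degree forms is borrowed from Donaldson \cite{Don15} and Goto \cite{Goto16}; see also the appendix on such forms in \cite{GST}. What is new here, to our knowledge, is the application to submersions through \eqref{eq:gamma}.

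Since integrability is not used, the moment map extends to a smooth space of almost complex structures containing $\sJ^{\Int}_\pi$. The singularities of $\sJ^{\Int}_\pi$ therefore cause no difficulty.

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} defines the Ricci form of a volume form and computes its variation. Section \ref{sec:subm} proves Theorem \ref{thm:main}. Section \ref{sec:fol}, which is not needed for that proof, treats foliations.

\section{Preliminary material}\label{sec:prelim}

We call $f$ a \emph{Hamiltonian} for a vector field $w$, with respect to a closed and possibly degenerate two-form $\sigma$, if $df=\iota_w\sigma$. The same convention is used in finite and infinite dimensions, so the opposite sign would give the same theorem. A \emph{moment map} is an equivariant choice of Hamiltonians, linear in the Lie algebra. Diffeomorphisms act on almost complex structures by pullback, so a vector field $v$ generates the vector field $J\mapsto\cL_vJ$.

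Throughout this section $X$ is a compact manifold of dimension $2N$ with a volume form $\nu$, and almost complex structures induce the orientation of $\nu$.

\subsection{The Ricci form of a volume form}

Define a Hermitian pairing on complex $N$-forms by
$$(\eta,\zeta)\,\nu=i^{N^2}\eta\wedge\bar\zeta.$$
It does not involve any almost complex structure. For every $J$, forms of different types are orthogonal, and the pairing is positive on $(N,0)$-forms. A \emph{unit frame} for $J$ is a local $(N,0)$-form $\theta$ with $(\theta,\theta)=1$. It determines a real one-form $a_\theta$ by
$$a_\theta(v)=2\Ima(\iota_vd\theta,\theta).$$

\begin{lemma}\label{lem:ric}
For a real function $f$ we have $a_{e^{if}\theta}=a_\theta+df$. Hence $\Ric(\nu,J):=da_\theta$ is a globally defined closed two-form. If $J$ is integrable, then in holomorphic coordinates, with $dz=dz^1\wedge\dots\wedge dz^N$,
\begin{equation}\label{eq:classical}
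\Ric(\nu,J)=-\ddb\log\frac{\nu}{i^{N^2}dz\wedge d\bar z}.
\end{equation}
\end{lemma}

\begin{proof}
For any function $u$, comparing types gives $(\iota_v(du\wedge\theta),\theta)=\bar\partial u(v)$. Taking $u=if$, we find $a_{e^{if}\theta}-a_\theta=2\Ima(i\bar\partial f)=df$. If $J$ is integrable, take $\theta=e^udz$ with $u$ real, so that the logarithm in \eqref{eq:classical} is $2u$. Then $d\theta=du\wedge\theta$, so $a_\theta=2\Ima\bar\partial u$ and $da_\theta=-2\ddb u$.
\end{proof}

In particular, $\Ric(\omega^N,J)$ is the usual Ricci form when $(\omega,J)$ is K\"ahler.

\subsection{The Ricci form as a moment map}

Tangent vectors at $J$ to the space of almost complex structures are endomorphisms of $TX$ anticommuting with $J$. For two of these, set
$$\Omega_\nu(A',A)=\frac14\int_X\tr(JA'A)\,\nu.$$

\begin{proposition}[cf.\ {\cite[Theorem A]{GST}}]\label{prop:ricci}
Let $J_t$ be a path of almost complex structures with $J_0=J$ and initial velocity $A$. Then $\frac{d}{dt}\big|_{t=0}\Ric(\nu,J_t)$ is exact, and whenever $\iota_v\nu=d\gamma$,
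$$\frac{d}{dt}\bigg|_{t=0}\int_X\Ric(\nu,J_t)\wedge\gamma=\Omega_\nu(\cL_vJ,A).$$
\end{proposition}

\begin{proof}
Dots denote derivatives at $t=0$. Locally choose unit frames $\theta_t$ for $J_t$, and put $\theta=\theta_0$ and $a_t=a_{\theta_t}$. Since $(\dot\theta,\theta)$ is imaginary, after multiplying $\theta_t$ by a suitable $e^{itf}$ we may assume that $(\dot\theta,\theta)=0$. Two such choices differ by a factor $e^{if_t}$ with $\dot f=0$. Therefore $\dot a$ and $\dot\theta\wedge\iota_v\bar\theta$ are globally defined. In particular, the derivative of the Ricci form is the exact form $d\dot a$.

The form $d\dot\theta\wedge\bar\theta$ is zero for degree reasons. Contracting it with $v$ gives $\iota_vd\dot\theta\wedge\bar\theta=(-1)^Nd\dot\theta\wedge\iota_v\bar\theta$, and so
$$\iota_vd\dot\theta\wedge\bar\theta+\dot\theta\wedge d\iota_v\bar\theta=(-1)^Nd(\dot\theta\wedge\iota_v\bar\theta).$$
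Thus $\Ima(\iota_vd\dot\theta,\theta)\nu$ and $\Ima(d\iota_v\theta,\dot\theta)\nu$ differ by a globally exact form. By Stokes' theorem and Cartan's formula,
\begin{equation}\label{eq:cartan}
\begin{split}
\int_Xd\dot a\wedge\gamma=\int_X\dot a(v)\,\nu&=2\int_X\Ima\big[(\iota_vd\dot\theta,\theta)+(\iota_vd\theta,\dot\theta)\big]\,\nu\\
&=2\int_X\Ima(\cL_v\theta,\dot\theta)\,\nu.
\end{split}
\end{equation}

The rest is linear algebra. Let endomorphisms act on forms as derivations, and put $A'=\cL_vJ$. Then $J$ acts on $(N-q,q)$-forms as multiplication by $iN-2iq$, while $A\cdot\theta$ and $A'\cdot\theta$ have type $(N-1,1)$. Differentiating $J\cdot\theta=iN\theta$ in $t$ and along $v$ therefore gives
$$\dot\theta=\tfrac1{2i}A\cdot\theta,\qquad \cL_v\theta\equiv\tfrac1{2i}A'\cdot\theta\pmod\theta.$$
Write $\theta=e^1\wedge\dots\wedge e^N$ for $(1,0)$-forms $e^j$, and write $e^j\circ A=\sum_kA_{jk}\bar e^k$, and similarly for $A'$. Then $A\cdot\theta=\sum A_{jk}\theta_{jk}$, where $\theta_{jk}$ is $\theta$ with $e^j$ replaced by $\bar e^k$. The product $\theta_{jk}\wedge\overline{\theta_{pq}}$ vanishes unless $(p,q)=(k,j)$, in which case it is $\theta\wedge\bar\theta$ with two factors interchanged. Hence
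$$(\cL_v\theta,\dot\theta)=-\tfrac14\tau,\qquad\text{where }\tau=\sum_{j,k}A'_{jk}\overline{A_{kj}}.$$
Now $\tau$ is the trace of $A'A$ on $T^{1,0}X$, so $\tr(JA'A)=i\tau-i\bar\tau=-2\Ima\tau$. The right-hand side of \eqref{eq:cartan} is therefore $\Omega_\nu(A',A)$.
\end{proof}

\section{Submersions}\label{sec:subm}

We return to $\pi:(M,\omega_M)\to(B,\omega_B)$, with $\nu=\omega_M^m\wedge\omega_B^n$. This is a volume form, since wedging with $\omega_B^n$ only sees the restriction of a form to $V$.

\subsection{Almost complex structures on a submersion}\label{sec:space}

\begin{definition}
Let $\sJ_\pi$ be the space of pairs $J=(J_M,J_B)$ of almost complex structures such that $d\pi\circ J_M=J_B\circ d\pi$, with $J_B$ compatible with $\omega_B$ and $J_M|_V$ compatible with $\omega_M|_V$. Let $\sJ_\pi^{\Int}$ be the subset on which $J_M$ and $J_B$ are integrable and $J_M$ preserves $\omega_M$.
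\end{definition}

A tangent vector to $\sJ_\pi$ at $J$ is a pair $A=(A_M,A_B)$ of endomorphisms anticommuting with $J_M$ and $J_B$, such that $d\pi\circ A_M=A_B\circ d\pi$ and such that $A_M|_V$ and $A_B$ are symmetric for the induced metrics. Every such $A$ is the velocity of a path in $\sJ_\pi$, namely $e^{tJA/2}Je^{-tJA/2}$. The almost complex structure on $\sJ_\pi$ is $A\mapsto JA$. As in \cite{DMRSW}, the formal tangent space of $\sJ^{\Int}_\pi$ consists of those $A$ which also satisfy the linearisations of the conditions defining $\sJ^{\Int}_\pi$.

\begin{definition}
The group $\cG$ consists of the pairs $\phi=(\phi_M,\phi_B)$ of Hamiltonian diffeomorphisms of $(M,\omega_M)$ and $(B,\omega_B)$ with $\pi\circ\phi_M=\phi_B\circ\pi$. Its Lie algebra consists of the pairs $v=(v_M,v_B)$ with $d\pi(v_M)=v_B$ which admit Hamiltonians:
$$\iota_{v_M}\omega_M=dh_M,\qquad\iota_{v_B}\omega_B=dh_B.$$
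\end{definition}

The group $\cG$ acts on $\sJ_\pi$ by pullback and preserves $\sJ_\pi^{\Int}$. The two $L^2$-forms are
$$\Omega_V(A',A)=\frac14\int_M\tr\big(J_MA'_MA_M|_V\big)\,\nu,\qquad\Omega_B(A',A)=\frac14\int_B\tr(J_BA'_BA_B)\,\omega_B^n.$$
The factor $\frac14$ is the normalisation, left implicit in \cite{DMRSW}, under which the Donaldson--Fujiki moment map is exactly the scalar curvature $\Lambda_\omega\Ric\omega$.

\begin{lemma}\label{lem:forms}
The forms $\Omega_V$ and $\Omega_B$ are closed, semipositive, $\cG$-invariant $(1,1)$-forms on $\sJ_\pi$. They satisfy $\Omega_\nu(A'_M,A_M)=(\Omega_V+\kappa\,\Omega_B)(A',A)$, where $\kappa$ is the fibre volume.
\end{lemma}

\begin{proof}
Invariance is clear. On the space of complex structures on a vector space, the two-form $\tr(JA'A)$ is $\frac12\tr(J\,dJ\wedge dJ)$. Its differential $\frac12\tr(dJ\wedge dJ\wedge dJ)$ vanishes, because a product of three endomorphisms anticommuting with $J$ anticommutes with $J$ and so is traceless. The identity $JA'JA=A'A$ shows that the form has type $(1,1)$, and that its value on $(A,JA)$ is $\tr(A^2)$, which is nonnegative for symmetric $A$. Integration preserves these properties. Finally, $J_MA'_MA_M$ preserves $V$ and induces $J_BA'_BA_B$ on $TM/V=\pi^*TB$, so its trace is the sum of the two traces.
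\end{proof}

We next define the curvature quantities on all of $\sJ_\pi$. Put $\Ric_B=\Ric(\omega_B^n,J_B)$ and
\begin{equation}\label{eq:rho}
\rho=\Ric(\nu,J_M)-\Ric_B.
\end{equation}
Writing $\Lambda_{\omega_B}\eta=n\,\eta\wedge\omega_B^{n-1}/\omega_B^n$, define $S_B=S(\omega_B,J_B)$ and $S_V=S_V(\omega_M,J_M)$ by
$$S_B=\Lambda_{\omega_B}\Ric_B,\qquad S_V\,\nu=m\,\rho\wedge\omega_M^{m-1}\wedge\omega_B^n.$$
Let $\hat S_V$ be the average of $S_V$ over $M$. This is also its average over each fibre, since $\rho$ and $\omega_M$ are closed. The \emph{Weil--Petersson form} is
\begin{equation}\label{eq:WP}
\alpha_\pi=-\int_{M/B}\rho\wedge\omega_M^m+\frac{\hat S_V}{m+1}\int_{M/B}\omega_M^{m+1},
\end{equation}
and $\hat S_\pi$ is the average of $cS_B-\Lambda_{\omega_B}\alpha_\pi$ over $B$.

On $\sJ^{\Int}_\pi$ these are the usual objects. Indeed, in holomorphic coordinates with $\pi(y,z)=z$, the density of $\nu$ is a constant multiple of $\det g_V\det g_B$, where $g_V$ and $g_B$ are the Hermitian matrices of $\omega_M|_V$ and $\omega_B$. So \eqref{eq:classical} gives $\rho=-\ddb\log\det g_V$. This is the curvature of the relative anticanonical bundle, and it restricts to the Ricci form on each fibre.

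\subsection{The moment map}

The following result gives Theorem \ref{thm:main} by restriction to $\sJ^{\Int}_\pi$ and its formal tangent spaces, in view of Lemma \ref{lem:forms}.

\begin{theorem}\label{thm:body}
Equation \eqref{eq:mu} defines a moment map for the $\cG$-action on $(\sJ_\pi,\Omega_V+c\,\Omega_B)$.
\end{theorem}

\begin{proof}
By the choice of $\hat S_V$ and $\hat S_\pi$, adding constants to $h_M$ and $h_B$ does not change \eqref{eq:mu}. So $\mu$ is well defined and linear in $v$. Every term is natural under diffeomorphisms, so $\langle\mu,\phi^*v\rangle(\phi^*J)=\langle\mu,v\rangle(J)$ for $\phi\in\cG$, which is equivariance.

Fix $v\in\Lie\cG$. The Leibniz rule for $\iota_{v_M}$ gives \eqref{eq:gamma}, and likewise $\iota_{v_B}\omega_B^n=d(n\,h_B\,\omega_B^{n-1})$. Apply Proposition \ref{prop:ricci} on $M$ and on $B$. By Lemma \ref{lem:forms}, the functions
$$F_M=\int_M\Ric(\nu,J_M)\wedge\gamma,\qquad F_B=\int_Bh_BS_B\,\omega_B^n$$
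are Hamiltonians for the vector field $\cL_vJ$ with respect to $\Omega_V+\kappa\,\Omega_B$ and $\Omega_B$ respectively. Hence $F_M+(c-\kappa)F_B$ is a Hamiltonian with respect to $\Omega_V+c\,\Omega_B$.

Now substitute $\Ric(\nu,J_M)=\rho+\Ric_B$ into $F_M$. As $\Ric_B\wedge\omega_B^n=0$, we get
\begin{equation}\label{eq:expand}
F_M=\int_Mh_MS_V\,\nu+\int_Mh_BS_B\,\nu+n\int_Mh_B\,\rho\wedge\omega_M^m\wedge\omega_B^{n-1}.
\end{equation}
The second term is $\kappa F_B$. In the third, integrate over the fibres and use \eqref{eq:WP}. This gives
\begin{align*}
F_M+(c-\kappa)F_B={}&\langle\mu,v\rangle+\hat S_V\int_Mh_M\,\nu+\hat S_\pi\int_Bh_B\,\omega_B^n\\
&+\frac{n\hat S_V}{m+1}\int_Mh_B\,\omega_M^{m+1}\wedge\omega_B^{n-1}.
\end{align*}
The last three terms depend on $J$ only through $\hat S_V$ and $\hat S_\pi$. These are determined by the cohomology classes of $\Ric(\nu,J_M)$ and $\Ric_B$, which have derivative zero by Proposition \ref{prop:ricci}. Thus $d\langle\mu,v\rangle(A)=(\Omega_V+c\,\Omega_B)(\cL_vJ,A)$ for every tangent vector $A$.
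\end{proof}

\begin{remark}
A formal tangent vector $A$ to $\sJ^{\Int}_\pi$ need not be tangent to a path in $\sJ^{\Int}_\pi$, but $d\mu(A)$ does not depend on how the Ricci form is extended, as a differential operator, to nonintegrable structures. Indeed, linearised integrability says that $A_M$ is $\bar\partial$-closed, so by the Dolbeault lemma it is locally of the form $\cL_wJ_M$. It is therefore locally the velocity of a path of integrable structures, and the derivative of the Ricci form in this direction is determined by \eqref{eq:classical}. The same holds for $A_B$.
\end{remark}

\section{Foliations}\label{sec:fol}

The base entered the argument on $M$ only through the closed form $\omega_B$, so the same computation gives the foliated result of \cite[Section 7]{DMRSW}. Let $\cF\subset TM$ be a foliation of rank $2m$, let $\omega$ be a closed two-form which is nondegenerate on $\cF$, and let $\beta$ be a closed two-form with kernel $\cF$. Put $\nu=\omega^m\wedge\beta^n$. Let $\sJ^{\Int}_\cF$ be the space of complex structures preserving $\omega$ and $\beta$ for which $\cF$ is holomorphic, $\omega$ is leafwise K\"ahler and $\beta$ is transversely K\"ahler. As in Lemma \ref{lem:forms}, the restriction of $\Omega_\nu$ to this space is the sum of the leafwise and transverse $L^2$-forms.

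The gauge group preserves $\omega$ and $\beta$, and its Lie algebra consists of the vector fields $v$ with $\iota_v\omega=dh_\cF$ and $\iota_v\beta=dh$. We normalise $h_\cF$ and $h$ to have integral zero against $\nu$. Write $\rho$ for the curvature of $\det\cF$, write $S_\cF$ for the leafwise scalar curvature and $\hat S_\cF$ for its average, and write $S(\beta)$ for the transverse scalar curvature. Let $H$ be the $\omega$-orthogonal complement of $\cF$, and let $\rho_H$ be the restriction of $\rho$ to $H$.

\begin{theorem}\label{thm:fol}
The action of the gauge group on $(\sJ^{\Int}_\cF,\Omega_\nu)$ has the moment map
\begin{align*}
\langle\mu_\cF,v\rangle={}&\int_Mh_\cF(S_\cF-\hat S_\cF)\,\nu+\int_Mh\big(S(\beta)+\Lambda_\beta\rho_H\big)\,\nu\\
&+\frac n{m+1}\int_Mh(S_\cF-\hat S_\cF)\,\omega^{m+1}\wedge\beta^{n-1}.
\end{align*}
\end{theorem}

\begin{proof}
Equivariance follows from naturality, since the normalisation is preserved by the group. Equations \eqref{eq:gamma}, \eqref{eq:rho} and \eqref{eq:expand} come from local identities, and locally $\cF$ is given by a holomorphic submersion with $\beta$ pulled back from the base. So they hold with $\omega,\beta,h_\cF,h$ in place of $\omega_M,\omega_B,h_M,h_B$. Splitting $\rho$ and $\omega$ according to $TM=\cF\oplus H$ gives
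$$n\,\rho\wedge\omega^m\wedge\beta^{n-1}=(\Lambda_\beta\rho_H)\,\nu+\frac n{m+1}S_\cF\,\omega^{m+1}\wedge\beta^{n-1}.$$
Inserting this in \eqref{eq:expand}, we obtain
$$\langle\mu_\cF,v\rangle=\int_M\Ric(\nu,J)\wedge\gamma-\frac{n\hat S_\cF}{m+1}\int_Mh\,\omega^{m+1}\wedge\beta^{n-1}.$$
The constant $\hat S_\cF$ is determined by the class of $\Ric(\nu,J)$, so Proposition \ref{prop:ricci} completes the proof.
\end{proof}

When $\cF=\ker d\pi$, this is Equation \eqref{eq:mu} with $c=\kappa$, written as an integral over $M$ in the manner of \cite[Section 6]{DMRSW}.

\end{document}
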